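\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A proof of the Ma--Mattiolo--Steffen--Wolf conjecture\\ on disjoint perfect matchings in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(t,r)$ be the largest $s$ such that every $t$-edge-connected $r$-graph has $s$ pairwise disjoint perfect matchings. Ma, Mattiolo, Steffen and Wolf proved that $m(2l,r)\le 3l-6$ for $l\ge3$, and conjectured that $m(2l,r)\le l-1$ for all $l\ge2$ and $r\ge 2l$. We prove this conjecture. More generally, $m(t,r)\le\lceil t/2\rceil-1$ whenever $3\le t\le r$ and $(t,r)\ne(5,5)$. For $r$-edge-connected $r$-graphs this lowers the known bounds $r-3$ ($r$ even) and $r-2$ ($r$ odd) to less than $r/2$, and answers a question of Thomassen for every odd $r\ge7$. The bound is exact among the graphs obtained by splicing class~1 graphs and Petersen multigraphs.
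\end{abstract}

\section{Introduction}

Graphs are finite and loopless, and may have parallel edges. For $X\subseteq V(G)$, let $\partial(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\partial(X)|$. We call $X$ \emph{odd} if $|X|$ is odd. The edge-connectivity of $G$ is $\lambda(G)$. An \emph{$r$-graph} is an $r$-regular graph with $d(X)\ge r$ for every odd $X$; for $r\ge1$ it has even order. It is \emph{class~1} if its edge set is a union of $r$ disjoint perfect matchings. For $t\le r$, let $m(t,r)$ be the largest $s$ such that every $t$-edge-connected $r$-graph has $s$ pairwise disjoint perfect matchings.

\subsection*{Previous results}

The Petersen graph shows that $m(3,3)=1$, and Rizzi~\cite{Rizzi} proved that $m(4,r)=1$ for all $r\ge4$. For $r\ge3$ and $r\ne5$ one has $m(r,r)\le r-2$; see Meredith~\cite{Meredith} and~\cite{MMSW23}.

Thomassen~\cite{Thomassen} asked whether every $r$-edge-connected $r$-regular graph of even order has $r-2$ disjoint perfect matchings. Mattiolo and Steffen~\cite{MS} and Ma, Mattiolo, Steffen and Wolf~\cite{MMSW23} showed that $m(r,r)\le r-3$ for even $r\ge4$, and that $m(r-1,r)\le r-3$ for odd $r\ge5$. They left Thomassen's question open for odd $r\ge5$.

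The main theorem of Ma, Mattiolo, Steffen and Wolf~\cite{MMSW24} is that $m(2l,r)\le3l-6$ for $l\ge3$ and $r\ge2l$. Thus, to our knowledge, the best bounds were
\[
m(2l,r)\le\min\{3l-6,\;r-3\}\quad(l\ge3,\ r\ge2l),
\qquad
m(r,r)\le r-2\quad(r\ge7\text{ odd}).
\]
The paper~\cite{MMSW24} ends with the conjecture that $m(2l,r)\le l-1$ for all $l\ge2$ and $r\ge2l$. Only the case $l=2$, which is Rizzi's theorem, was known.

\subsection*{New results}

The union of $k$ disjoint perfect matchings is a spanning $k$-graph, because a perfect matching meets $\partial(X)$ for every odd $X$. We exclude all spanning $k$-graphs.

\begin{theorem}\label{thm:main}
Let $3\le t\le r$ with $(t,r)\ne(5,5)$, and put $k=\lceil t/2\rceil$. There is a $t$-edge-connected $r$-graph on $10\cdot r!/(r-k)!$ vertices in which no spanning subgraph is a $k$-graph. There are also infinitely many simple $t$-edge-connected $r$-graphs with no spanning $k$-graph. In particular,
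\[
m(t,r)\le\lceil t/2\rceil-1 .
\]
\end{theorem}

Taking $t=2l$ proves the conjecture:
\[
m(2l,r)\le l-1\qquad\text{for all } l\ge2 \text{ and } r\ge2l .
\]
This is strictly smaller than $\min\{3l-6,r-3\}$ for every $l\ge3$ and every $r\ge2l$. For example, there is a $6$-edge-connected $6$-graph without three disjoint perfect matchings. Taking $t=r$ gives $m(r,r)\le(r-1)/2$ for odd $r\ge7$. So Thomassen's question has a negative answer for all these $r$, and only $r=5$ remains open.

The main tool is a reduction that turns an obstruction at one vertex into an obstruction for a whole graph, with no loss of edge-connectivity. Call an $r$-graph \emph{locally $k$-extendable} if any $k$ edges incident with a common vertex lie in the union of some $k$ pairwise disjoint perfect matchings.

\begin{theorem}\label{thm:local}
Let $r\ge3$, $1\le t\le r$ and $1\le k\le\lfloor r/2\rfloor+1$. Then $m(t,r)\ge k$ if and only if every $t$-edge-connected $r$-graph is locally $k$-extendable.
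\end{theorem}

We also show that our building blocks cannot give a better bound. Let $\mathcal S_r$ be the smallest class that contains all class~1 $r$-graphs and all $r$-regular Petersen multigraphs (Section~\ref{sec:petersen}) and is closed under splicing (Section~\ref{sec:splice}).

\begin{theorem}\label{thm:sharp}
Let $3\le t\le r$ with $(t,r)\ne(5,5)$. Every $t$-edge-connected graph in $\mathcal S_r$ has $\lceil t/2\rceil-1$ pairwise disjoint perfect matchings, and some such graph has no more.
\end{theorem}

We do not prove a lower bound for arbitrary $r$-graphs. In particular, we do not settle Thomassen's conjecture~\cite{Thomassen} that $m(r,r)\ge2$ for large $r$.

\subsection*{Sources of the method}

The use of the Petersen graph with added perfect matchings goes back to~\cite{Meredith,Rizzi}. Lemma~\ref{lem:petconn} below, and Lemma~\ref{lem:petblock} in the case of disjoint perfect matchings, are in~\cite{MMSW24}.

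For $t=r$, Section~4 of~\cite{MMSW23} shows that splicing preserves edge-connectivity and that $m(r,r)\ge k$ allows one edge to be prescribed. It also applies the graph $K$ of Lemma~\ref{lem:merge}, with $j=1$, to prescribe certain pairs of edges, and it prescribes $\lfloor r/2\rfloor$ adjacent edges when $k=r-2$ and $r$ is odd. The new point here is that $K$ merges two obstructions into a stronger one \emph{of the same form}. The construction can therefore be iterated until all $k$ edges at a vertex are prescribed.

\section{Splicing}\label{sec:splice}

Let $G$ and $H$ be disjoint $r$-graphs, let $x\in V(G)$ and $z\in V(H)$, and fix any bijection between $\partial_G(x)$ and $\partial_H(z)$. Delete $x$ and $z$, and replace each pair of corresponding edges $ux$ and $zv$ by an edge $uv$. We identify this new edge with both edges that it replaces. The result is a \emph{splice} of $G$ and $H$. We also say that it is obtained by \emph{inserting $(H,z)$ at $x$}.

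In the splice, the set $X=V(H)\setminus\{z\}$ is odd and $d(X)=r$. Contracting $X$ to a vertex gives $G$, and contracting its complement gives $H$. (Loops are deleted when we contract.)

\begin{lemma}\label{lem:splice}
A splice of two $r$-graphs $G$ and $H$ is an $r$-graph with edge-connectivity $\min\{\lambda(G),\lambda(H)\}$.
\end{lemma}

\begin{proof}
The splice is $r$-regular and its vertex set $V$ has even size. Every cut of $G$ or $H$ is a cut of the splice. It therefore suffices to show the following for each nonempty proper subset $T\subset V$: there is a nonempty proper vertex subset of $G$ or of $H$, of the same parity as $T$, whose cut has size at most $d(T)$.

Since $X$ is odd, we may replace $T$ by its complement if necessary and assume that $T\cap X$ is odd. If $T\cup X=V$, then $V\setminus T\subseteq X$ is the required subset of $V(H)$. Otherwise, we have $d(T\cap X)\ge r=d(X)$ because $H$ is an $r$-graph. Submodularity of $d$ gives
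\[
d(T)\ge d(T\cup X)+d(T\cap X)-d(X)\ge d(T\cup X)=d_G\big((T\setminus X)\cup\{x\}\big).
\]
The set $(T\setminus X)\cup\{x\}$ is a nonempty proper subset of $V(G)$ with the same parity as $T$.
\end{proof}

\section{From one vertex to the whole graph}\label{sec:reduction}

Throughout this section, fix $r\ge3$, $1\le t\le r$ and $1\le k\le\lfloor r/2\rfloor+1$. Also fix one of the following two meanings of the word \emph{solution}:
\begin{itemize}
\item[(a)] the union of $k$ pairwise disjoint perfect matchings;
\item[(b)] the edge set of a spanning $k$-graph.
\end{itemize}
We use only two properties of a solution $R$ of an $r$-graph.
\begin{itemize}
\item[(S1)] $R$ has exactly $k$ edges at each vertex, and $|R\cap\partial(X)|\ge k$ for every odd $X$.
\item[(S2)] If $X$ is odd and $|R\cap\partial(X)|=k$, then $R$ restricts to a solution of the graph obtained by contracting the complement of $X$ to a vertex.
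\end{itemize}
Property (S1) is immediate. For (S2) with meaning (a), each of the $k$ matchings meets $\partial(X)$, so each meets it exactly once and restricts to a perfect matching. With meaning (b), the restriction is $k$-regular. The contracted set is odd, so every odd set of the contracted graph comes from an odd set of the original graph with the same cut.

For $0\le j\le k$, a \emph{$j$-blocker} is a triple $(H,z,A)$ such that
\begin{itemize}
\item $H$ is a $t$-edge-connected $r$-graph and $z\in V(H)$;
\item $A\subseteq\partial(z)$ and $|A|=j$;
\item no solution of $H$ contains $A$.
\end{itemize}
Thus the graph of a $0$-blocker has no solution at all.

We need one intermediate notion. A \emph{$(j,s)$-blocker} is a quadruple $(H,z,A,Y)$ in which $H,z,A$ satisfy the first two conditions above, $Y\subseteq\partial(z)\setminus A$ has size $s$, and
\[
\text{every solution of $H$ that contains $A$ is disjoint from $Y$.}
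\]
The \emph{order} of a blocker of either kind is $|V(H)|$.

\begin{lemma}[Merging]\label{lem:merge}
Let $1\le j<k$, and put $p_1=\lceil(r-j)/2\rceil$ and $p_2=\lfloor(r-j)/2\rfloor$. For $i=1,2$, let $(H_i,z_i,A_i,Y_i)$ be a $(j,s_i)$-blocker with $s_i\le p_i$. Then there is a $(j,s_1+s_2)$-blocker of order $|V(H_1)|+|V(H_2)|$.
\end{lemma}

\begin{proof}
Let $K$ be the graph on four vertices $z,w,x_1,x_2$ with the following edge multiplicities:
\[
\begin{array}{c|c|c}
zw\ \text{ and }\ x_1x_2 & zx_1\ \text{ and }\ wx_2 & zx_2\ \text{ and }\ wx_1\\ \hline
j & p_1 & p_2
\end{array}
\]
It is a union of $j+p_1+p_2=r$ disjoint perfect matchings, so it is a class~1 $r$-graph. Since $1\le j\le\lfloor r/2\rfloor$, each of $j,p_1,p_2$ is at most $\lfloor r/2\rfloor$. A set of two vertices joined by $\mu$ edges therefore has a cut of size $2(r-\mu)\ge r$. Hence $K$ is $r$-edge-connected.

Let $A$ be the set of the $j$ edges $zw$, and let $F$ be the set of the $j$ edges $x_1x_2$. For $i=1,2$ in turn, insert a copy of $(H_i,z_i)$ at $x_i$. Choose the bijection so that $A_i$ is identified with $F$, and $Y_i$ is identified with $s_i$ of the $p_i$ edges $zx_i$. Call the resulting graph $H$.

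By Lemma~\ref{lem:splice}, $H$ is a $t$-edge-connected $r$-graph. Its vertex set is the disjoint union of $\{z,w\}$ and the two odd sets $X_i=V(H_i)\setminus\{z_i\}$, so it has the stated order. The edges between $X_1$ and $X_2$ are exactly those of $F$, and contracting the complement of $X_i$ gives $H_i$. The set $Y=Y_1\cup Y_2$ consists of $s_1+s_2$ edges of $\partial(z)\setminus A$.

Let $R$ be a solution of $H$ that contains $A$. At each of $z$ and $w$, exactly $k-j$ edges of $R$ go to $X_1\cup X_2$. By (S1),
\[
2k\le|R\cap\partial(X_1)|+|R\cap\partial(X_2)|=2(k-j)+2|R\cap F|\le2k .
\]
Equality holds throughout. Hence $F\subseteq R$, and $|R\cap\partial(X_i)|=k$ for both $i$. By (S2), $R$ restricts to a solution of $H_i$. This solution contains $A_i=F$, so it is disjoint from $Y_i$. Thus $R\cap Y=\emptyset$, and $(H,z,A,Y)$ is the required blocker.
\end{proof}

\begin{lemma}\label{lem:descend}
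Let $0\le j<k$. If there is a $(j+1)$-blocker of order $n$, then there is a $j$-blocker of order $(r-j)n$.
\end{lemma}

\begin{proof}
Let $(H,z,B)$ be the given $(j+1)$-blocker and choose $e\in B$.

\emph{Case $j\ge1$.} We show by induction on $s$ that there is a $(j,s)$-blocker of order $sn$ for each $1\le s\le r-j$. For $s=1$, take $(H,z,B\setminus\{e\},\{e\})$. For $2\le s\le r-j$, apply Lemma~\ref{lem:merge} with $s_1=\lceil s/2\rceil$ and $s_2=\lfloor s/2\rfloor$. These satisfy $1\le s_i<s$ and $s_i\le p_i$.

For $s=r-j$ we obtain a blocker $(H',z',A,Y)$ with $Y=\partial(z')\setminus A$. A solution containing $A$ would have only $j<k$ edges at $z'$, contrary to (S1). So $(H',z',A)$ is a $j$-blocker.

\emph{Case $j=0$.} Here $B=\{e\}$. Take the complete bipartite graph $K_{r,r}$ with parts $\{x_1,\dots,x_r\}$ and $\{b_1,\dots,b_r\}$. It is an $r$-edge-connected class~1 $r$-graph. At each $x_i$, insert a copy of $(H,z)$ so that the copy of $e$ is identified with $x_ib_1$. Let $X_i$ be the inserted vertex set. By Lemma~\ref{lem:splice}, the result is a $t$-edge-connected $r$-graph. Its order is $r(n-1)+r=rn$.

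Suppose that it has a solution $R$. The cuts $\partial(X_i)$ partition the edges incident with the independent set $\{b_1,\dots,b_r\}$, so
\[
\sum_{i=1}^r|R\cap\partial(X_i)|=rk .
\]
By (S1), every term equals $k$. By (S2), $R$ restricts to a solution of each copy of $H$, so it contains no copy of $e$. Then $R$ has no edge at $b_1$, a contradiction.
\end{proof}

Applying Lemma~\ref{lem:descend} for $j=k-1,k-2,\dots,0$ gives the reduction.

\begin{proposition}\label{prop:reduction}
If $(H,z,A)$ is a $k$-blocker, then there is a $t$-edge-connected $r$-graph of order $|V(H)|\cdot r!/(r-k)!$ that has no solution. It is obtained by repeated splicing from copies of $H$ and class~1 $r$-graphs.\qed
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Use meaning (a). A $t$-edge-connected $r$-graph that is not locally $k$-extendable gives a $k$-blocker, and then $m(t,r)<k$ by Proposition~\ref{prop:reduction}. Conversely, since $k\le r$, a locally $k$-extendable $r$-graph has $k$ disjoint perfect matchings.
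\end{proof}

\section{Petersen multigraphs and the proof of Theorem~\ref{thm:main}}\label{sec:petersen}

We use the following standard facts about the Petersen graph $P$ (for the second, see~\cite{Rizzi}).
\begin{itemize}
\item $P$ is a connected $3$-graph with $10$ vertices, $15$ edges and girth $5$.
\item $P$ has exactly six perfect matchings $M_0,\dots,M_5$. Two distinct ones $M_i,M_j$ share exactly one edge $e_{ij}$, and each edge of $P$ arises from exactly one pair $\{i,j\}$.
\item $P-M_i$ consists of two $5$-cycles, and $M_i$ is the cut between them.
\end{itemize}
Each $M_i$ contains exactly one edge at a given vertex $z$. So we may number the matchings so that the edges at $z$ are $e_{01},e_{23},e_{45}$.

Let $\mathbf n=(n_0,\dots,n_5)$ be a vector of nonnegative integers. The \emph{Petersen multigraph} $P(\mathbf n)$ is obtained from $P$ by adding $n_i$ copies of $M_i$ for each $i$. Thus $e_{ij}$ becomes a \emph{bundle} $B_{ij}$ of $n_i+n_j+1$ parallel edges, and $P(\mathbf n)$ is regular of degree $r=3+\sum_in_i$.

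\begin{lemma}[\cite{MMSW24}]\label{lem:petconn}
$P(\mathbf n)$ is an $r$-graph. If $\mu$ is the largest size of a bundle, then $\lambda(P(\mathbf n))=\min\{r,\,2(r-\mu)\}$.
\end{lemma}

\begin{proof}
The cut of an odd set contains at least three edges of $P$ and at least one edge of each added matching. So it has size at least $r$, with equality for a single vertex.

For even sets $X$, by taking complements we need only consider $|X|\in\{2,4\}$. Since $P$ has girth $5$, the graph $P[X]$ is a forest, and so it has two vertices of degree at most one. Each of them is incident with at least $r-\mu$ edges of $\partial(X)$. Hence $d(X)\ge2(r-\mu)$, with equality when $X$ consists of the ends of a largest bundle.
\end{proof}

\begin{lemma}\label{lem:petblock}
Let $z$ be a vertex of $P(\mathbf n)$ with bundles $B_{01},B_{23},B_{45}$. Put $A=B_{23}\cup B_{45}$ and $k=|A|$. Then no spanning $k$-graph of $P(\mathbf n)$ contains $A$.
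\end{lemma}

\begin{proof}
Let $W$ be the space of real edge weightings of $P$ that have the same sum at every vertex. As $P$ is connected and not bipartite, its vertex--edge incidence matrix has rank $10$. Hence $\dim W=15-10+1=6$. The incidence vectors of $M_0,\dots,M_5$ lie in $W$. They are linearly independent, because $y_i+y_j=0$ for all $i\ne j$ forces every $y_i$ to be $0$. So they form a basis of $W$.

Suppose that $R\supseteq A$ is the edge set of a spanning $k$-graph. The weighting $e_{ij}\mapsto|R\cap B_{ij}|$ lies in $W$. Hence there are real numbers $y_0,\dots,y_5$ with
\[
|R\cap B_{ij}|=y_i+y_j\quad(i\ne j),\qquad\sum_iy_i=k .
\]
Since $M_i$ is the cut of a set of five vertices,
\[
k\le\sum_{j\ne i}|R\cap B_{ij}|=k+4y_i .
\]
Thus $y_i\ge0$ for all $i$. The $k$ edges of $R$ at $z$ are exactly those of $A$, so $y_0+y_1=0$, and therefore $y_0=0$. It follows that $y_i=|R\cap B_{0i}|$ is an integer for each $i\ge1$.

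Since $B_{23}\subseteq R$, we have $y_2+y_3=n_2+n_3+1$. So $y_i\ge n_i+1$ for some $i\in\{2,3\}$. In the same way, $y_j\ge n_j+1$ for some $j\in\{4,5\}$. Then $|R\cap B_{ij}|\ge n_i+n_j+2>|B_{ij}|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil t/2\rceil$. Then $2\le k\le\lfloor r/2\rfloor+1$ and $2k-1\le r$. Put
\[
a=r-k-1,\qquad b=\lfloor a/2\rfloor ,
\]
so that $a\ge k-2\ge0$.

We claim that $k-2\le4b$. If $a\ne1$, then $4b\ge a\ge k-2$. If $a=1$, then $k\le3$. The value $k=3$ would give $r=t=5$, which is excluded, so $k=2$ and the claim holds again.

We can therefore choose $n_2,n_3,n_4,n_5\in\{0,\dots,b\}$ with sum $k-2$. Set $n_0=a-b$ and $n_1=b$. Then $\sum_in_i=r-3$, and $n_0\ge n_1\ge n_i$ for $i\ge2$. So $B_{01}$ is a largest bundle of $P(\mathbf n)$, and its size is $a+1=r-k$. By Lemma~\ref{lem:petconn}, $P(\mathbf n)$ is an $r$-graph with edge-connectivity $\min\{r,2k\}\ge t$.

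Let $z$ be the vertex with bundles $B_{01},B_{23},B_{45}$. The set $A=B_{23}\cup B_{45}$ has exactly $k$ edges. By Lemma~\ref{lem:petblock}, $(P(\mathbf n),z,A)$ is a $k$-blocker for meaning (b). Proposition~\ref{prop:reduction} now gives a $t$-edge-connected $r$-graph $G\in\mathcal S_r$ of order $10\cdot r!/(r-k)!$ with no spanning $k$-graph. In particular, $G$ does not have $k$ disjoint perfect matchings, so $m(t,r)\le k-1$.

To obtain simple graphs we use Meredith's extension~\cite{Meredith}, as in~\cite{MS}. Insert $(K_{r,r},z')$, where $z'$ is any vertex of $K_{r,r}$, at a vertex of $G$. The result is a $t$-edge-connected $r$-graph by Lemma~\ref{lem:splice}. The inserted set $X$ induces $K_{r,r-1}$, and $\partial(X)$ consists of one edge at each vertex of the larger part. Hence every $k$-regular spanning subgraph has exactly $rk-(r-1)k=k$ edges in $\partial(X)$. By (S2), applied to the complement of $X$, a spanning $k$-graph of the new graph would give one of $G$. So the new graph has none.

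Doing this once at every vertex of $G$ produces a simple graph. Repeating the operation produces infinitely many.
\end{proof}

\section{Sharpness within $\mathcal S_r$}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The graph $G$ constructed above belongs to $\mathcal S_r$, which gives the upper bound. For the lower bound, put $q=\lceil t/2\rceil-1$, so that $2q<t$. We show, by induction on the construction of $\mathcal S_r$, that every $t$-edge-connected member is locally $q$-extendable.

\emph{Class~1 graphs.} Partition the edges into $r$ perfect matchings, and take the $q$ matchings that contain the prescribed edges.

\emph{Petersen multigraphs.} Let $A$ be a set of $q$ edges at a vertex $z$ of $P(\mathbf n)$, and number the bundles at $z$ as $B_{01},B_{23},B_{45}$. If $A$ contained two of these bundles entirely, then Lemma~\ref{lem:petconn} would give $2q\ge2(r-\mu)\ge t$. So $A$ contains at most one entire bundle. We can therefore choose nonnegative integers $y_0,\dots,y_5$ with
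\[
y_0+y_1=|A\cap B_{01}|,\qquad y_2+y_3=|A\cap B_{23}|,\qquad y_4+y_5=|A\cap B_{45}|,
\]
such that $y_i=n_i+1$ for at most one index $i$, and $y_i\le n_i$ for all other indices.

Then $y_i+y_j\le|B_{ij}|$ for all $i\ne j$. Hence $P(\mathbf n)$ has $q$ disjoint perfect matchings, $y_i$ of which are copies of $M_i$. They use exactly $|A\cap B|$ edges of each bundle $B$ at $z$. After permuting parallel edges, these are the edges of $A$.

\emph{Splices.} Suppose that a $t$-edge-connected graph is obtained by inserting $(G_2,z)$ at a vertex $x$ of $G_1$, where $G_1,G_2\in\mathcal S_r$. By Lemma~\ref{lem:splice}, both $G_1$ and $G_2$ are $t$-edge-connected. By induction, both are locally $q$-extendable.

Let $A$ be a set of $q$ edges at a vertex of the splice. By symmetry, we may assume that this vertex lies in $V(G_1)\setminus\{x\}$. Extend $A$ to disjoint perfect matchings $N_1,\dots,N_q$ of $G_1$, and let $f_i$ be the edge of $N_i$ at $x$. The edges $f_1,\dots,f_q$ are also $q$ distinct edges of $G_2$ at $z$. Extend them to disjoint perfect matchings $N'_1,\dots,N'_q$ of $G_2$, numbered so that $f_i\in N'_i$. The sets $N_i\cup N'_i$ are disjoint perfect matchings of the splice, and their union contains $A$.
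\end{proof}

\end{document}
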